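# Optimal Truthful Surveys, One Price at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roth and Schoenebeck characterized the truthful surveys that optimally trade expected payment against variance. We give a short, self-contained proof. The optimal survey draws $U$ uniformly from $(0,1)$ and posts the price that a buyer would post if an answer were worth $\alpha/U^2$. One integral identity shows that this rule is optimal separately for each $U$. The optimality proof needs no density, virtual costs, ironing or calculus of variations. It yields all three forms of the theorem, and an explicit equation for $\alpha$ when the sample size is free. For irregular cost distributions, the pooling intervals in the original statement are incorrect. We give a counterexample and prove the theorem with the correct intervals.

## 1. The problem and the theorem

A surveyor samples $n$ people whose private costs $c\ge0$ have a known distribution function $F$. Each receives an independent take-it-or-leave-it offer $P$ with law $G$. A person with cost $c$ accepts with probability $A(c)=\Pr[P\ge c]$, and the Horvitz–Thompson estimator weights the answer by $1/A(c)$. Put

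$$
C(G)=\mathbb E[PF(P)],\qquad V(G)=\mathbb E_{c\sim F}\,[1/A(c)].
$$

The expected payment is $nC$, and the variance objective of Roth and Schoenebeck [RS] is $V/n$. The appendix shows why other truthful mechanisms do no better in their setting.

We allow any $F$ with $F(0)<1$. Let $\underline c$ and $\bar c\le\infty$ be the ends of its support. We use three conventions.

- Following [RS], an offer that is never accepted is recorded as $0$. So the *allowed* prices are $0$ and those $p$ with $F(p)>0$.
- We assume that some law has both $C$ and $V$ finite. Otherwise every feasible law in every problem below has infinite objective. The assumption holds if $\mathbb E c^r<\infty$ for some $r>1$, as $A(c)=\min\{1,c^{-r}\}$ shows.
- If $\bar c<\infty$, the *census* is the law that always offers $\bar c$. It has $C=\bar c$ and the least possible value $V=1$.

For $v>0$, a *best price for $v$* is an allowed price attaining

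$$
S(v)=\max_{p\ge0}\,(v-p)F(p).
$$

One exists: the maximand is upper semicontinuous on $[0,v]$ and nonpositive beyond $v$, and a maximizer with $F(p)=0$ can be replaced by $0$. Choose a best price $m(v)$ for each $v$. For $\alpha>0$, define

$$
\boxed{\,G_\alpha=\text{the law of } m(\alpha/U^2),\qquad U\text{ uniform on }(0,1).\,}
$$

**Theorem.**

**(a) Constraints.** For $0<B<\bar c$, the problem of minimizing $V$ subject to $C\le B$ has a unique solution. It is $G_\alpha$ for a unique $\alpha$. For $B>1$, the same holds for minimizing $C$ subject to $V\le B$.

**(b) Convex objectives.** Let $\Phi:[0,\infty)^2\to\mathbb R$ be continuous, convex and strictly increasing in each argument. Then $\Phi(C,V)$ has a unique minimizer, and it is some $G_\alpha$.

**(c) Free sample size.** Let recruiting cost $\beta\ge0$ per person, let $B>0$, and let $n>0$ be a real variable, as in [RS]. Consider minimizing $V/n$ subject to $n(\beta+C)\le B$, or minimizing $n(\beta+C)$ subject to $V/n\le B$. The solutions are exactly the pairs $(G_\alpha,n)$ for which the constraint is tight and

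$$
S(\alpha)=\beta .
$$

If $\beta>0$, there is exactly one solution. If $\beta=0$, the solutions are those with $0<\alpha\le\underline c$, and among them $\sqrt\alpha\propto1/n$.

**(d) Closed form.** The acceptance probability under $G_\alpha$ is

$$
A_\alpha(c)=\min\Bigl\{1,\sqrt{\alpha/\psi(c)}\Bigr\},
\qquad \psi(c)=\inf\{v>0:m(v)\ge c\}\in[0,\infty].
\tag{1}
$$

The law $G_\alpha$ determines $\alpha$ unless it is the census.

Suppose further that $F(0)=0$ and that $F$ has a derivative $f$ on $(0,\infty)$, as it does in [RS]. Put $\phi(c)=c+F(c)/f(c)$. Then no $G_\alpha$ is the census. On $(\underline c,\bar c)$ we have $\psi=\phi$ outside countably many disjoint *pooling intervals* $(a,b)$. On each of these,

$$
\psi\equiv\phi(a)=\phi(b)=\frac{bF(b)-aF(a)}{F(b)-F(a)}.
\tag{2}
$$

If $\phi$ is nondecreasing (the *regular* case), then $\psi=\phi$ throughout $(\underline c,\bar c)$.

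### Relation to the original statement

Parts (a)–(c) are Theorems 4.2–4.4 of the arXiv version of [RS]. For fixed $n$, the factors of $n$ are absorbed into $B$ or $\Phi$. Part (d) identifies the optimizer. In the regular case it gives exactly their distribution function,

$$
\max\Bigl\{0,\ 1-\sqrt{\frac{\alpha f(x)}{F(x)+xf(x)}}\Bigr\}.
$$

We drop their smoothness assumptions on $G$ and, in (a)–(c), on $F$. The other differences are necessary.

1. Their pooling intervals have the wrong endpoints (Section 5).
2. The bounds omitted from (a) are degenerate. A budget $B\ge\bar c$ buys the census. A bound $V\le B$ with $B\le1$ is infeasible unless $B=1$ and $\bar c<\infty$, in which case the census is cheapest.
3. "Monotone" in (b) is read strictly, as in their proof. A constant $\Phi$ has no unique minimizer. Weakly increasing $\Phi$ are treated after the proof of (b).
4. For $\beta=0$, their statement once has $\alpha\propto1/n$, where their proof gives $\sqrt\alpha\propto1/n$. Their proof also notes the failure of existence when $\underline c=0$.

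## 2. Previous proofs and what is new

Roth and Schoenebeck construct a candidate, repair its monotonicity, and examine first and second variations. Chen and Zheng [CZ] prove the budget half of (a) for the uniform distribution on a finite set of costs. They define regularized virtual costs by a max–min formula, establish their properties, and verify the KKT conditions. Chen et al. [CILSZ] use a zero-sum game and KKT conditions to minimize the exact worst-case variance for regular distributions. That is a slightly different objective, which we do not treat.

The standard general route is Myerson's ironing [M], extended to nonlinear objectives by Toikka [T] and more recently in [I]. For this problem it takes five steps:

1. Rewrite the payment using $\phi$.
2. Replace $\phi$ by the slope of a convex envelope.
3. Show, by integration by parts, that this gives a lower bound.
4. Minimize the lower bound pointwise.
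5. Check that the bound is tight at the minimizer.

Vanishing densities and unbounded supports need further care.

The proof in Section 3 needs only an exact identity and a pointwise minimization. It constructs no envelope or dual variables, and it has no relaxation whose tightness must be checked. Regular and irregular distributions, atoms, gaps and unbounded supports are all handled by the same lines. The function $\phi$ appears only afterwards, to match the answer with the formula in [RS].

The idea of optimizing a monotone function one level at a time is classical. It underlies the demand-profile method in nonlinear pricing [GLS, W] and related work on bunching [NS] and isotonic regression [JMZ]. The link between virtual values and monopoly pricing is due to Bulow and Roberts [BR]. To my knowledge, the new contributions are the proof of the survey theorem by this method, its extension to arbitrary $F$, the equation $S(\alpha)=\beta$, and the counterexample. No result from the cited papers is used in the proofs.

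## 3. The main argument

**Lemma.** The function $m$ is nondecreasing. For all but countably many $v$, the best price is unique.

*Proof.* Let $p$ be best for $v$, and let $q$ be best for $w>v$. Adding

$$
(v-p)F(p)\ge(v-q)F(q)\quad\text{and}\quad(w-q)F(q)\ge(w-p)F(p)
$$

gives $F(q)\ge F(p)$. If $p>q$, then $F(q)=F(p)>0$, so $q$ strictly beats $p$ for $v$, a contradiction. Hence $p\le q$. Thus $m$ is nondecreasing, and every best price for $v$ lies in $[m(v-),m(v+)]$. A monotone function has only countably many jumps. ∎

**Proposition.** For every $\alpha>0$, the law $G_\alpha$ is the unique minimizer of $C+\alpha V$.

*Proof.* Write an arbitrary offer as $P=p(U)$, where $p$ is nonincreasing and takes allowed values. The set $\{u:p(u)<c\}$ is an interval with endpoints $A(c)$ and $1$. Therefore

$$
\frac1{A(c)}=1+\int_0^1\mathbf 1[p(u)<c]\,\frac{du}{u^2},
$$

even when $A(c)=0$. Averaging over $c$ by Tonelli's theorem gives the second of the formulas

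$$
C=\int_0^1p(u)F(p(u))\,du,\qquad
V=1+\int_0^1\frac{1-F(p(u))}{u^2}\,du.
\tag{3}
$$

The first is the definition of $C$. Together they give

$$
C+\alpha V=\alpha+\int_0^1\Bigl[\frac\alpha{u^2}-\Bigl(\frac\alpha{u^2}-p(u)\Bigr)F(p(u))\Bigr]du.
\tag{4}
$$

The integrand is nonnegative, and it is smallest exactly when $p(u)$ is a best price for $\alpha/u^2$. By the Lemma, $p(u)=m(\alpha/u^2)$ is nonincreasing, so (4) applies to it. Hence $G_\alpha$ is a minimizer.

The minimum is finite by assumption. Any minimizer must therefore use a best price for almost every $u$. By the Lemma, it agrees with $m(\alpha/u^2)$ almost everywhere. ∎

## 4. Proof of the theorem

Write $C_\alpha=C(G_\alpha)$ and $V_\alpha=V(G_\alpha)$. Both are finite by the Proposition. We use three elementary facts.

**(F1)** We have $m(v)\le\min\{v,\bar c\}$. Also $F(m(v))\ge S(v)/v\ge(1-p/v)F(p)$ for every $p$. So, as $v\to\infty$, we get $F(m(v))\to1$ and hence $m(v)\to\bar c$.

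**(F2)** The function $S$ is a maximum of affine functions with slopes in $[0,1]$, so it is continuous and nondecreasing. It satisfies $0\le S(v)\le v$, and it is positive exactly when $v>\underline c$. There it increases strictly to infinity, because $S(w)\ge S(v)+(w-v)F(m(v))$ and $F(m(v))>0$.

**(F3)** By (3), $V=1$ exactly when $P\ge\bar c$ almost surely, and then $C\ge\bar c$. If $C=0$, then $P=0$ almost surely and $V=\infty$.

### Part (d)

We have $m(v)\ge c$ for $v>\psi(c)$, and $m(v)<c$ for $v<\psi(c)$. So $A_\alpha(c)=\Pr[\alpha/U^2>\psi(c)]$, which is (1). Consequently

$$
V_\alpha=\mathbb E\max\{1,\sqrt{\psi(c)/\alpha}\}
$$

decreases strictly in $\alpha$ as long as it exceeds $1$. If it equals $1$, then $G_\alpha$ is the census, by (F1) and (F3). Thus every other $G_\alpha$ determines $\alpha$.

Now let $F$ be differentiable on $(0,\infty)$, with $F(0)=0$. A positive best price $p$ for $v$ satisfies $(v-p)f(p)=F(p)>0$. Hence

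$$
f(p)>0\quad\text{and}\quad\phi(p)=v.
\tag{5}
$$

If $\bar c<\infty$, then $f(\bar c)=0$. So $\bar c$ is never a best price, and no $G_\alpha$ is the census.

For $v>\underline c$, put $a=m(v-)$ and $b=m(v+)$. Continuity of $F$ and $S$ gives

$$
(v-a)F(a)=(v-b)F(b)=S(v)>0.
$$

Thus $a$ and $b$ are positive best prices for $v$. If $a<b$, call $(a,b)$ a pooling interval. On it $\psi\equiv v$, so (5) and the last display give (2). These intervals are jumps of $m$, so they are disjoint and countable in number.

Take any $c\in(\underline c,\bar c)$ and put $v=\psi(c)$. By (F1), $c\le v<\infty$, and by the definition of $\psi$, $m(v-)\le c\le m(v+)$. So either $c$ lies in a pooling interval, or $c$ is a best price for $v$. In the latter case (5) gives $\psi(c)=\phi(c)$. If $\phi$ is nondecreasing, (2) forces $\phi=\psi$ on the pooling intervals too. ∎

### Part (a)

Put $p(u)=m(\alpha/u^2)$ in (3). Both integrands are monotone in $\alpha$. At any given $\alpha$, they are continuous in $\alpha$ for all but countably many $u$, since $m$ and $F\circ m$ are monotone. Dominated convergence, with the integrands at $2\alpha$ and $\alpha/2$ as bounds, shows that $C_\alpha$ and $V_\alpha$ are continuous. By (F1) and monotone or dominated convergence,

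$$
(C_\alpha,V_\alpha)\to(0,\infty)\ \text{ as }\alpha\to0,
\qquad
(C_\alpha,V_\alpha)\to(\bar c,1)\ \text{ as }\alpha\to\infty.
\tag{6}
$$

So in either problem, some $G_\alpha$ meets the constraint with equality. By the Proposition, any other law with $C\le C_\alpha$ has $V>V_\alpha$, and any other law with $V\le V_\alpha$ has $C>C_\alpha$. Hence $G_\alpha$ is the unique solution. It is not the census, since $C_\alpha<\bar c$ or $V_\alpha>1$. So $\alpha$ is unique by (d). ∎

### Part (b)

Only laws with finite $C$ and $V$ matter. By (a) and (F3), each is weakly dominated in both coordinates by some $G_\alpha$ or by the census. Being convex and strictly increasing, $\Phi$ tends to infinity when either argument does. Continuity and (6) therefore show that a minimum $\mu$ is attained.

Let $K$ be the set of points $(x,y)$ with $x\ge C(G)$ and $y\ge V(G)$ for some $G$. It is convex, because $C$ is linear and $V$ is convex under mixing of laws. It lies in $(0,\infty)^2$ by (F3), and it is disjoint from the open convex set

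$$
O=\{z\in(0,\infty)^2:\Phi(z)<\mu\}.
$$

Slightly decreasing either coordinate of any minimizing pair $(C,V)$ gives a point of $O$.

Separate the two sets by a line, so that $\kappa x+\lambda y\ge\gamma$ on $K$ and $\kappa x+\lambda y<\gamma$ on $O$. The preceding observation shows that every minimizing pair lies on the line, and that $\kappa,\lambda>0$. So every minimizer of $\Phi(C,V)$ also minimizes $C+(\lambda/\kappa)V$. By the Proposition, it equals $G_{\lambda/\kappa}$. ∎

*Remark.* Suppose $\Phi$ is only weakly increasing. The conclusion still holds if the minimum $\mu$ is attained, $\mu>\Phi(0,0)$, and the census is not optimal. Indeed, if $z$ is a minimizing pair, convexity gives $tz\in O$ for $0<t<1$, so $z$ again lies on the separating line. We have $\kappa,\lambda\ge0$ because $K$ is closed upwards. If $\lambda=0$, then $z$ would have $C=0$, which is impossible. If $\kappa=0$, then $z$ would have $V=1$, making the census optimal.

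### Part (c)

For a given $G$, the best $n$ makes the constraint tight. In both problems the objective is then $(\beta+C)V/B$. By the AM–GM inequality,

$$
2\sqrt{(\beta+C)V}=\min_{s>0}\ s\,(\beta+C+s^{-2}V).
\tag{7}
$$

So $G$ is optimal exactly when, for some $s$, the pair $(s,G)$ jointly minimizes $s(\beta+C+s^{-2}V)$.

For fixed $s$, the Proposition says that the unique best law is $G_\alpha$ with $\alpha=s^{-2}$. Substituting $t=su$ in (4), its value is

$$
h(s)=\beta s+\frac1s+\int_0^s\bigl(t^{-2}-S(t^{-2})\bigr)\,dt.
$$

Hence $h'(s)=\beta-S(s^{-2})$, which is nondecreasing in $s$. The minimizers of $h$ are therefore exactly the points where $S(\alpha)=\beta$. By (F2), this equation has one root if $\beta>0$. If $\beta=0$, its roots are $0<\alpha\le\underline c$.

At any optimum, equality in AM–GM gives $s(\beta+C)=V/s=\tfrac12\min h$. The sample size is $B/(\beta+C)$ in the first problem and $V/B$ in the second. In both cases it is a fixed multiple of $s=1/\sqrt\alpha$. ∎

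## 5. Why the original pooling intervals must be changed

In our notation, the construction in [RS] starts from a maximal interval $(i,j)$ on which $\phi$ decreases. It keeps $j$ fixed and moves $i$ left until the $F$-average of $\phi$ over the interval equals $\phi(j)$. It then replaces $\phi$ by $\phi(j)$ on that interval. The following example shows that the right endpoint must move too.

Define $F$ on $(0,\infty)$ by

$$
\frac1{F(x)}=1+\frac1{x^2}-\frac9{x^3}+\frac{24}{x^4}.
$$

Then

$$
\Bigl(\frac1F\Bigr)'=-\frac{2x^2-27x+96}{x^5}<0,
\qquad
\Bigl(\frac1F\Bigr)''=\frac{6(x-8)(x-10)}{x^6}.
$$

So $F$ is a smooth distribution function with positive density. Since $1-F(x)=O(x^{-2})$, we have $\mathbb E c^{3/2}<\infty$, and our finiteness assumption holds. Both $\phi'$ and $(1/F)''$ have the sign of $2f^2-Ff'$. Thus $\phi$ decreases strictly on $(8,10)$ and increases strictly elsewhere.

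By (5), the price $10$ could be best only for $v=\phi(10)$. But for this $v$,

$$
\frac{d}{dp}\bigl[(v-p)F(p)\bigr]=f(p)\bigl(v-\phi(p)\bigr)<0\qquad(8<p<10).
$$

So $10$ is never a best price. By the proof of (d), it lies inside a pooling interval, and every $A_\alpha$ is constant near $10$.

Now take a budget $0<B<10F(10)$ and consider the law from [RS] with parameter $\alpha$.

- If $\alpha\le\phi(10)$, its acceptance probability on $(10,\infty)$ is $\sqrt{\alpha/\phi(c)}$, which decreases strictly. The law is therefore not any $G_{\alpha'}$, and by (a) it is not optimal.
- If $\alpha>\phi(10)$, its distribution function vanishes at $10$. It then has $C\ge10F(10)>B$ and is infeasible.

Thus no member of the original family is optimal for these budgets.

## Appendix. General truthful mechanisms

We include the standard reduction [M, RS] for completeness. Let $F$ be atomless, as in [RS]. Consider a truthful, individually rational mechanism with allocation probability $A(c)$ and expected payment $T(c)$. The utility

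$$
W(c)=T(c)-cA(c)=\max_x\,[T(x)-cA(x)]
$$

is nonnegative and convex, with subgradient $-A(c)$. Hence $A$ is nonincreasing and $\int_c^\infty A\le W(c)<\infty$. In particular, $A$ tends to $0$.

There is therefore a random price $P$ with $\Pr[P\ge c]=A(c)$ outside a countable set. For each $c$ outside that set, posting $P$ pays

$$
\mathbb E\bigl[P\,\mathbf 1[P\ge c]\bigr]=cA(c)+\int_c^\infty A\le T(c).
$$

This offer law has the same $V$ and no greater expected payment. So the surveys in the theorem are optimal among all truthful, individually rational mechanisms that use the Horvitz–Thompson estimator.
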